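# Gap Junction Transport Alone Switches Meandering On and Off: Proofs and Explicit Boundaries in the Generalized Cable Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irurzun and Defeo observed numerically, for one set of cell parameters, that the two gap junction constants $A$ and $B$ of their Generalized Cable Model decide whether a rotating wave meanders. We prove this effect for two families of Barkley cells and compute the boundary in the $A$–$B$ plane. The first theorem treats their continuum equations, with weakly oscillatory cells on a square of any size. The second treats the underlying circuit, with excitable cells, waves of large amplitude and small junction inductance. In both cases we construct a stable rigidly rotating wave on one side of the boundary and a stable meandering wave on the other. The existence and stability of the waves are proved, not assumed.

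## 1 Introduction

Rotating waves are the standard picture of reentry in cardiac muscle. If the rotation is rigid, every cycle repeats the previous one. If the tip meanders, successive cycles differ, and this is associated with polymorphic arrhythmia.

Barkley identified the onset of meandering numerically as a Hopf bifurcation [1], and Hakim and Karma described it asymptotically for large cores [2]. The rigorous bifurcation theory [3],[4] starts from a rotating wave with a prescribed spectrum. It does not decide whether a given model has such a wave.

Irurzun and Defeo [5] replaced the resistors of the Cable Model by junctions with an inductance and a voltage-dependent relaxation rate. Their simulations showed that these junctions can suppress or produce meandering. Rossi and Griffith [6] had studied inductive coupling without gating, through exact planar fronts and simulated spirals. Voltage gating was later homogenized in [7] and simulated in tissue in [8]. To our knowledge, the control of meandering by junction parameters has not been proved in any of these models.

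We build on two known ideas. Flux relaxation can create a wave instability in a two-variable medium [9], and interacting oscillatory modes can form rotating waves in square [10] or circular [11] geometry. In our setting this instability involves arbitrarily short wavelengths, so a few-mode truncation cannot be taken for granted. We show that gating lets one rotating wave suppress all its competitors.

*In the present work we prove that changing either junction constant, with the cell and the domain fixed, turns stable rigid rotation into stable meandering and back, and we give the boundary explicitly.*

## 2 The Model

The cell follows the Barkley kinetics [12],

$$f(u,v)=u(1-u)\left[u-(v+b)/a\right].$$

For $b>0$, $a<1+b$ and small $\varepsilon$ it is excitable, with a stable rest state at $u=v=0$.

The continuum model is Eqs. 20–24 of [5], with the normalization $k_jD=1$ used in the simulations there:

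$$u_t=\varepsilon^{-1}f(u,v)-w_1-w_2,\qquad v_t=u-v,$$

$$\partial_tw_j=-k_jw_j-\partial_j^2u,\qquad k_j=A\exp\left[(\partial_ju)^2/B\right].\tag{1}$$

We pose it on $[0,\ell]^2$ with no-flux boundaries, so that all fields are cosine series. The phase space is $(u,v,w_1,w_2)\in H^4\times H^4\times H^3\times H^3$.

The network model is the circuit of Figure 1b of [5], on a sheet of $N\times N$ cells. Each junction $e$ joins two nearest neighbors and carries a current $I_e$ driven by their voltage difference $V_e=(\nabla u)_e$:

$$u'=\varepsilon^{-1}f(u,v)-\nabla^{T}I,\qquad v'=u-v,\qquad I_e'=V_e/L-Ae^{V_e^2/B}I_e.\tag{2}$$

Here $L$ is the inductance, and $\nabla^TI$ is the net current leaving a cell.

As in [13], the *tip* is the point where $u=1/2$ and $u_t=0$. In the network we use the cosine interpolant of the cell values. Both models have only the symmetry of the square. We therefore call a periodic wave *rigid* if a quarter turn equals a shift by a quarter period. A *meandering* wave lies on an invariant two-torus, and its tip path has two frequencies.

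## 3 Results

### 3.1 The two phase diagrams

For the continuum model, fix $\ell>0$ and $0<a\le4/5$, and take $b=(a-1)/2$. Put

$$\kappa=\frac\pi\ell,\quad m^2=\frac1a-1,\quad\omega^2=m^2+\kappa^2,\quad r=\frac1{1+a\kappa^2},\quad h=3-2r,\quad\sigma_0=\frac{\kappa^2}{32h},$$

and $X=\cos\kappa x$, $Y=\cos\kappa y$. We write the remaining parameters as

$$\frac1{4\varepsilon}=1+\delta,\qquad A=1-\nu\delta,\qquad B=\frac\sigma\nu,$$

and define

$$\sigma_*(\nu)=\sigma_0\left[1+\frac3{8\nu(1-r)}\right]^{-1}.$$

**Theorem 1.** *Given $\sigma_1>\sigma_0$, there is $\nu_0$ with the following property. Let $\nu\ge\nu_0$, $0.9\sigma_0\le\sigma\le\sigma_1$ and $\sigma\ne\sigma_*(\nu)$. For all sufficiently small $\delta>0$, Eqs. 1 have an exponentially attracting invariant set on which*

$$u=\tfrac12+2\sqrt\delta\left[\sqrt{E_0}\cos\chi+\sqrt{E_1}\,(X\cos\phi+Y\sin\phi)+O(\delta)\right].\tag{3}$$

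*Here $\chi'=m+O(\delta)$, $\phi'=\omega+O(\delta)$, and $0\le E_0<E_1$ are constants.*

*(a) If $\sigma>\sigma_*$, then $E_0=0$ and the set is a rigid wave, with its only tip at the center of the square.*

*(b) If $\sigma<\sigma_*$, then $E_0>0$ and the set is a two-torus. The only tip follows the flower path*

$$X+iY=-\frac12\sqrt{\frac{E_0}{E_1}}\left[\Big(1+\frac m\omega\Big)e^{i(\phi-\chi)}+\Big(1-\frac m\omega\Big)e^{i(\phi+\chi)}\right]+O(\delta).\tag{4}$$

*(c) For small $\delta$, the basin contains all three-mode states (Eq. 9 below) with $z_2=-iz_1$ and $(|z_0|,|z_1|)$ in any prescribed compact subset of $(0,\infty)^2$.*

By (c), one initial state ends up rigid or meandering according to the junctions alone. The boundary $\sigma=\sigma_*$ is the hyperbola

$$B\left[1-A+\frac{3\delta}{8(1-r)}\right]=\frac{\kappa^2\delta}{32(3-2r)}.\tag{5}$$

For the network, put $d=b+(1-a)/2$ and $x_i=\pi(i-\frac12)/N$.

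**Theorem 2.** *Let $0<a\le1$ and $0\le d\le0.115$, let $\varepsilon$ be sufficiently small, and let $N\ge5$ be odd. There is a number $S_H>0.06$, determined by the cell (Lemma 2), with the following property. Take $S_0\ne S_H$ sufficiently close to $S_H$. Take $B$ sufficiently small, define $A$ by*

$$B\ln(1/A)=2S_0\sin^2(\pi/N),\tag{6}$$

*and then take $L$ sufficiently small. Then Eqs. 2 have an exponentially attracting rigid wave if $S_0>S_H$, and an exponentially attracting meandering two-torus if $S_0<S_H$.*

*On bounded time intervals, as $L\to0$ and then $B\to0$,*

$$u_{ij}=\tfrac12+p(t)+\sqrt{2S_0}\,(\cos x_i\cos\phi+\cos x_j\sin\phi)+o(1),\tag{7}$$

*where $\phi$ is a fast rotating phase. The function $p$ is constant in the first case, and periodic and nonconstant in the second.*

The hypotheses include excitable cells such as $(a,b)=(0.8,0.01)$ and $(0.9,0.05)$. The voltage of a corner cell swings by more than $0.9$.

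*In both theorems, raising $A$ or lowering $B$ across the boundary produces meandering, and the opposite change suppresses it.*

### 3.2 A persistence lemma

Both proofs end with the following version of the annulus principle [14].

**Lemma 1.** *Let $\theta$ range over a torus and $y$ over a ball in a Banach space. Consider flows depending on a small parameter, each sampled at some time, and write the sampled maps as $(\theta,y)\mapsto(\theta+\Psi_1,\Psi_2)$. Assume that:*

- *their first and second derivatives are uniformly bounded;*
- *at $y=0$, the quantities $\Psi_2$, $\partial_\theta\Psi_1$ and $\partial_\theta\Psi_2$ tend to zero uniformly with the parameter, and $\|\partial_y\Psi_2\|\le1/3$.*

*Then, for small values of the parameter, the flow has an invariant Lipschitz graph over $\theta$, within $2\sup\|\Psi_2(\theta,0)\|$ of $y=0$. The graph exponentially attracts a tube whose radius does not depend on the parameter. Any symmetry that maps the graph into this tube preserves the graph.*

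*Proof.* Let $C$ bound $\partial_y\Psi_1$, and choose $\eta$ with $\eta(1+4C)\le1/4$. Take the tube thin and the parameter small. Then the tube is mapped into itself, and on it $\|\partial_\theta\Psi_{1,2}\|\le\eta$ and $\|\partial_y\Psi_2\|\le1/2$.

A graph of slope at most $4\eta$ is mapped to a graph of slope at most $(\eta+2\eta)/(3/4)=4\eta$. The vertical distance from a point to such a graph is multiplied by at most $1/2+4\eta C\le3/4$. Hence there is a unique fixed graph, it attracts the tube, and it obeys the stated bound.

The graph contains every subset of the tube that is mapped onto itself. Its images under short times of the flow, and under the stated symmetries, are such subsets. ∎

### 3.3 Proof of Theorem 1

**Step 1. Normal coordinates.** Put $(u-\frac12,v-\frac12,w_j)=\sqrt\delta\,(P,Q,W_j)$ and $\beta=1/a$. Up to smooth terms of order $\delta^2$,

$$P_t=P-\beta Q-W_1-W_2+\delta\mathcal N,\qquad Q_t=P-Q,\qquad\partial_tW_j=-W_j-\partial_j^2P-\delta\mathcal H_j,$$

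where

$$\mathcal N=(1-4P^2)(P-\beta Q),\qquad\mathcal H_j=\nu\left[(\partial_jP)^2/\sigma-1\right]W_j .$$

At $\delta=0$, the field $\Pi=P-\beta Q-W_1-W_2$ satisfies $P_t=\Pi$ and $\Pi_t=\Delta P-m^2P$. This is a Klein–Gordon equation.

For the mode $\cos(n_1\kappa x)\cos(n_2\kappa y)$, define

$$\omega_n^2=m^2+\kappa^2|n|^2,\qquad\zeta_n=\tfrac12\left(P_n-i\Pi_n/\omega_n\right),\qquad Z_n=\frac{\zeta_n}{1+i\omega_n}+\text{c.c.}$$

Set $\rho_0=Q-Z$ and $\rho_j=W_j+\partial_j^2Z$, so that $\beta\rho_0+\rho_1+\rho_2=0$. Then $(\zeta,\rho_0,\rho_1)\in H^4\times H^4\times H^3$ are equivalent coordinates, and

$$\zeta_n'=i\omega_n\zeta_n+\frac\delta2\left[\Big(1-\frac i{\omega_n}\Big)\mathcal N_n-\frac i{\omega_n}(\mathcal H_1+\mathcal H_2)_n\right]+O(\delta^2),\qquad\rho'=-\rho+O(\delta).\tag{8}$$

Since $H^3$ is an algebra, the nonlinear terms are smooth, with derivatives bounded on bounded sets. The problem is therefore locally well posed. By Gronwall's inequality, near any solution that stays bounded independently of $\delta$, the time-$T/\delta$ map has first and second derivatives bounded independently of $\delta$.

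**Step 2. The three-mode system.** Call $(0,0)$, $(1,0)$ and $(0,1)$ the principal modes. A three-mode state has $\rho=0$ and only these $\zeta_n$ nonzero:

$$P=z_0e^{imt}+\Phi e^{i\omega t}+\text{c.c.},\qquad\Phi=z_1X+z_2Y.\tag{9}$$

On such a state, the forcing in Eq. 8 is a finite trigonometric sum. It resonates only with the principal modes, as the following list of its frequencies shows.

- The frequencies $m$ and $\omega$ equal $\omega_n$ only for principal modes.
- A sum of three positive frequencies exceeds the $\omega_n$ of the mode it forces, because $\sqrt{m^2+|k|^2}$ is strictly subadditive in $k$.
- The frequency $|2m-\omega|$ is smaller than $\omega$ and occurs only with $|n|=1$.
- The frequency $2\omega-m$ occurs with $|n|^2=0,2,4$. Then $(2\omega-m)^2-\omega_n^2$ equals $4\omega(\omega-m)$, $2(\omega-m)^2$ and $-4m(\omega-m)$ respectively, and none of these vanishes.

We now collect the resonant terms. The field $P-\beta Q$ multiplies the uniform mode by $im$, and the other two modes by $e=1-r+ir\omega$. The resonant part of $P^2(P-\beta Q)$ is

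$$z_0\left\{im|z_0|^2+\left[2im+4(1-r)\right]\tfrac12\left(|z_1|^2+|z_2|^2\right)\right\}$$

at frequency $m$, and $(2e+\bar e)|\Phi|^2\Phi+2e|z_0|^2\Phi$ at frequency $\omega$. The $X$ component of $4|\Phi|^2\Phi$ is

$$C_1=3|z_1|^2z_1+4|z_2|^2z_1+2z_2^2\bar z_1 .$$

The resonant $X$ component of $\mathcal H_1$ is

$$\nu(1-r)\left[(3-i\omega)|z_1|^2/\Sigma-(1-i\omega)\right]z_1,\qquad\Sigma=4\sigma/\kappa^2 .$$

Put $\lambda=\nu(1-r)/2$ and $c=(1-i/\omega)/2$, and define

$$G=\frac\lambda\Sigma\Big(1+\frac{3i}\omega\Big),\qquad g=c(2e+\bar e)=\frac h2+\frac i2\Big(r\omega-\frac{3(1-r)}\omega\Big).$$

With a dot for $d/d(\delta t)$, the resonant system is

$$\dot z_0=\tfrac12\Big(1-\frac im\Big)z_0\left\{im(1-4|z_0|^2)-2\left[2im+4(1-r)\right]\left(|z_1|^2+|z_2|^2\right)\right\},$$

$$\dot z_1=\left[\lambda(1+i/\omega)-G|z_1|^2+ce(1-8|z_0|^2)\right]z_1-gC_1,\tag{10}$$

together with the equation obtained by exchanging $z_1$ and $z_2$.

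In Duhamel's formula, each nonresonant term contributes $O(\delta)$ after one integration by parts. By Gronwall's inequality, bounded solutions of Eq. 10 approximate true solutions to $O(\delta)$ for $0\le t\le T/\delta$.

**Step 3. Attractors of the three-mode system.** The subspace $z_2=-iz_1$ is invariant. On it put $E_j=|z_j|^2$. Since $\operatorname{Re}(ce)=1/2$,

$$\dot E_1=2E_1\left[\lambda+\tfrac12-\Big(\frac\lambda\Sigma+\frac{5h}2\Big)E_1-4E_0\right],\qquad\dot E_0=E_0\left[1-4E_0-8hE_1\right].\tag{11}$$

This is a competitive Lotka–Volterra system. Take $\nu_0$ so large that $\lambda>1/2$ and $\lambda/\Sigma>11h/2$. Its nullclines then give two cases.

- If $8h(\lambda+\frac12)>\lambda/\Sigma+5h/2$, the equilibrium with $E_0=0$ and $E_1>0$ is hyperbolic and attracts the positive quadrant. This inequality is exactly $\sigma>\sigma_*$.
- If the inequality is reversed, a positive equilibrium is hyperbolic and attracts the quadrant.

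As $\nu\to\infty$, uniformly in our range of $\sigma$, the attracting equilibrium satisfies

$$E_1/\Sigma\to1,\qquad E_0-\tfrac14\max(1-\sigma/\sigma_0,0)\to0 .$$

For $\sigma\ge0.9\sigma_0$ we have $\Sigma=\sigma/(8h\sigma_0)>3/80$, while $E_0\le1/40+o(1)$. Thus $E_0<E_1$ and $E_1/\Sigma\ge3/4$ for large $\nu_0$.

For perturbations off the subspace, write $z_1=z(1+\psi)$ and $z_2=-iz(1-\psi)$. Linearization gives

$$\dot\psi=-2E_1\left[(G+g)\operatorname{Re}\psi+4ig\operatorname{Im}\psi\right].\tag{12}$$

This real planar system has negative trace and determinant $16E_1^2\left[\operatorname{Re}(G\bar g)+|g|^2\right]$. The sign of $\operatorname{Re}(G\bar g)$ is that of

$$\omega^2(1+\omega^2)\left[3+r-\frac{9(1-r)}{\omega^2}\right]=3\omega^4+(\beta-6)\omega^2+9(\beta-1).$$

This is clearly positive for $\beta\ge6$. For $5/4\le\beta\le6$ it is positive because $(\beta-6)^2<27\le108(\beta-1)$. Hence $\psi$ decays.

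The equilibrium of Eq. 11 therefore defines an exponentially attracting set $\mathcal M$ of Eq. 10. It is a circle when $E_0=0$ and a two-torus otherwise, and its phases rotate uniformly.

**Step 4. All other modes.** Linearize Eq. 8 along a solution starting on $\mathcal M$. By Step 2, we may evaluate the coefficients on the three-mode approximation, at a cost of $O(\delta)$ over the time $T/\delta$. The variables $\rho$ decay at rate one, and they also affect the $\zeta_n$ only by $O(\delta)$.

A coupling term of size $\delta C$ with frequency mismatch $\mu\ne0$ is removed by a change of variables of size $\delta|C/\mu|$. Each mode is coupled to a bounded number of neighboring modes. So a family of such terms can be removed, with total error $O(\delta)$ in operator norm, whenever $|C/\mu|$ is bounded on the family.

There are finitely many couplings between principal and other modes. A resonance among them would express a nonprincipal frequency and wave vector as a signed sum of three principal ones, which Step 2 excludes. We remove all of them. We also remove the nonresonant terms among principal modes, which leaves the linearization of Eq. 10.

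Among the modes with $|n|^2\ge2$, we keep the contribution of $\mathcal N$ unchanged. Its operator norm is at most $\delta C_0$, with $C_0$ independent of $\nu$.

The linearization of $\mathcal H_1$ acts on a perturbation $(\tilde P,\tilde W_1)$ as

$$\nu\left(P_x^2/\sigma-1\right)\tilde W_1+(2\nu/\sigma)P_xW_1\tilde P_x .\tag{13}$$

Its coefficients have frequencies $0$ and $\pm2\omega$. They couple $n$ to $n'=n$ and to $n'=(|n_1\pm2|,n_2)$. In Eq. 8 the corresponding entries are $O\big((1+n_1)/\omega_n\big)$, and in particular bounded. The mismatches are of three kinds.

- The sums satisfy $\omega_n+\omega_{n'}-2\omega\ge2(\omega_{(1,1)}-\omega)>0$. The other sum mismatches are larger.
- The shifted differences satisfy $|\omega_n-\omega_{n'}\pm2\omega|\ge2(\omega-\kappa)>0$.
- For $n'\ne n$,
$$|\omega_n-\omega_{n'}|=\frac{2\kappa^2(n_1+n_1')}{\omega_n+\omega_{n'}}\ge\text{const}\cdot\frac{1+n_1}{\omega_n}.$$

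The last mismatch can be arbitrarily small, but the coupling is then small in the same proportion. So every term is removed except the diagonal ones of frequency zero. The same holds for $\mathcal H_2$.

The second term of Eq. 13 has real coefficients and is multiplied by $-i/(2\omega_n)$ in Eq. 8. It therefore contributes only an imaginary diagonal entry.

In the first term, the time average of $P_x^2/\sigma$ is $8(E_1/\Sigma)\sin^2\kappa x$. The diagonal element of $8\sin^2\kappa x$ on $\cos(j\kappa x)$ is $c_1=2$ for $j=1$ and $c_j=4$ for $j\ge2$. Modes with $j=0$ carry no current in that direction. The remaining diagonal entry $\delta D_n$ thus satisfies

$$\operatorname{Re}D_n=-\nu\sum_{j:\,n_j\ge1}\frac{\kappa^2n_j^2\left(c_{n_j}E_1/\Sigma-1\right)}{2(1+\omega_n^2)}\le-\frac{\nu\kappa^2|n|^2}{4(1+\omega_n^2)}\le-\frac{\nu(1-r)}4 .$$

Choose $\nu_0(1-r)/4\ge C_0+1$. The block of nonprincipal modes then contracts by a factor $e^{-T}$ over the time $T/\delta$.

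**Step 5. Conclusion.** Let $\theta$ be the phases on $\mathcal M$, and let $y$ collect all other coordinates. By Steps 2–4, the time-$T/\delta$ map satisfies Lemma 1 for a large fixed $T$, with errors $O(\delta)$. This gives the attractor and Eq. 3.

Equation 3 holds in $H^4$. The corresponding expansion of $u_t$ holds in $H^3$, so both hold in $C^1$. At leading order the tip equations are

$$X\cos\phi+Y\sin\phi=-\sqrt{E_0/E_1}\,\cos\chi,$$

$$-X\sin\phi+Y\cos\phi=(m/\omega)\sqrt{E_0/E_1}\,\sin\chi .$$

Since $E_0<E_1$, they have exactly one solution, which is interior and nondegenerate. The implicit function theorem gives Eq. 4.

In case (a) the invariant circle is a periodic orbit. By Lemma 1 the quarter turn preserves it, and so acts on it as a time shift. This shift has order four and is close to a quarter period, so it is exactly a quarter period.

Likewise, the half turn combined with the sign change of $(P,Q,W_j)$ acts as a shift of order at most two that is close to zero. It is therefore the identity on the orbit. Hence $P$ vanishes at the center at all times.

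Finally, the states in (c) approach $\mathcal M$ under Eq. 11. By Step 2 they enter the attracted tube in a bounded slow time. ∎

### 3.4 Proof of Theorem 2

**Step 1. A planar system.** Put $u=\frac12+p$ and $(v+b)/a=\frac12+\vartheta$, so that $f=(\frac14-p^2)(p-\vartheta)$. Averaging over an added sinusoidal oscillation of mean square $S$ replaces $f$ by

$$F=f+\tfrac12f_{pp}S=(\tfrac14-3S)p-p^3-H\vartheta,\qquad H=\tfrac14-S-p^2 .$$

With $S$ as a parameter, consider

$$\varepsilon p'=F,\qquad a\vartheta'=p+d-a\vartheta .\tag{14}$$

**Lemma 2.** *Under the hypotheses of Theorem 2, Eq. 14 has a supercritical Hopf bifurcation at some $S_H>0.06$, at an equilibrium with $|p|<0.16$. The equilibrium is stable for $S$ slightly above $S_H$. A hyperbolic stable cycle exists for $S$ slightly below it.*

*Proof.* The trace vanishes when $F_p=\varepsilon$, and the determinant is then $(H/a-\varepsilon)/\varepsilon$. At $\varepsilon=0$, the conditions $F=F_p=0$ become

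$$S=\tfrac1{12}-p^2+\tfrac23p\vartheta,\qquad\vartheta\left(\tfrac16+2p^2-\tfrac23p\vartheta\right)=2p^3 .\tag{15}$$

Let $-0.15\le p\le0$. The left side of the second equation increases with $\vartheta$ on $[-1/30,0]$. It vanishes at $0$ and lies below $2p^3$ at $-1/30$. So there is a root in this interval, continuous in $p$, and it satisfies $|\vartheta|\le|p|$.

Along this branch, $a\vartheta-p$ runs from $0$ to at least $0.15-1/30>0.115$. It therefore takes the value $d$. At that point

$$S>0.06,\qquad H=\tfrac16-\tfrac23p\vartheta>0.163,\qquad0\le\tau:=F_{pp}=2\vartheta-6p\le0.9 .$$

Consequently

$$\mathcal D:=6H-2p\tau-a\tau^2>0.978-0.81>0 .$$

Along the branch of equilibria, $dp/dS=a\tau/(2H)$ at this point. Hence

$$\frac{dF_p}{dS}=-3+\Big(\tau+\frac{2p}a\Big)\frac{a\tau}{2H}=-\frac{\mathcal D}{2H}<0 .$$

The implicit function theorem gives $S_H$ for small $\varepsilon$, with a transversal crossing in the stated direction. As $\varepsilon\to0$, $S_H$ tends to the value in Eq. 15.

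To find the type of the bifurcation, let $\vartheta=\Gamma(p)$ be the curve $F=0$, and put $dw=dp/H$. Equation 14 takes the Liénard form

$$\varepsilon w''+(\varepsilon-\Theta)w'+\gamma=0,$$

where

$$\Theta=H\Gamma_p=\tfrac14-3S-3p^2+2p\Gamma,\qquad\gamma=(p+d)/a-\Gamma .$$

For $x''+(f_1x+f_2x^2)x'+x+g_2x^2=0$, the first Lyapunov coefficient has the sign of $f_1g_2-f_2$ [15]. The bifurcation is therefore supercritical when $\Theta_{pp}\gamma_p-\Theta_p\gamma_{pp}<0$.

At $\varepsilon=0$ we have

$$\Gamma_p=0,\quad\Theta_p=\tau,\quad\Theta_{pp}=-6+2p\tau/H,\quad\gamma_p=1/a,\quad\gamma_{pp}=-\tau/H .$$

The expression then equals $-\mathcal D/(aH)<0$. The sign persists for small $\varepsilon$. ∎

**Step 2. Fast oscillations and their resonances.** With $J=\sqrt L\,I$, Eqs. 2 become

$$u'=-L^{-1/2}\nabla^TJ+f/\varepsilon,\qquad J'=L^{-1/2}\nabla u-k(V)J,\qquad k(V)=Ae^{V^2/B}.$$

The large terms form a skew-symmetric operator $L^{-1/2}\Lambda$. The kernel of $\Lambda$ consists of uniform $u$, arbitrary $v$, and loop currents ($\nabla^TJ=0$). Its other modes are $\cos(n_1x_i)\cos(n_2x_j)$, with $0\le n_1,n_2<N$ and $n\ne0$. Their frequencies are

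$$\Omega_n=\left(s_{n_1}^2+s_{n_2}^2\right)^{1/2},\qquad s_j=2\sin\frac{\pi j}{2N}.$$

**Lemma 3.** *Let $N\ge5$ be odd.*

*(i) If $\Omega_n$ is a positive integer multiple of $s_1$, then $|n|=1$.*

*(ii) If $n_2=n_2'$, and $n_1\ne n_1'$ have the same parity, then $\Omega_n\pm\Omega_{n'}\notin2s_1\mathbb Z$.*

*Proof.* (i) Suppose $\Omega_n^2=q^2s_1^2$ with $q\ge2$. Apply the Galois automorphism $e^{i\pi/N}\mapsto e^{i\pi(N-2)/N}$. Each $s_j^2=2-2\cos(\pi j/N)$ stays in $[0,4]$, while $s_1^2$ becomes $2+2\cos(2\pi/N)>2$. The left side is now at most $8$ and the right side exceeds $8$, a contradiction. The case $q=1$ forces $|n|=1$.

(ii) All $s_j$ and $\Omega_n$ are algebraic integers. A resonance would make $\Omega_n^2-\Omega_{n'}^2$ divisible by $2$ in the ring of algebraic integers. But

$$\Omega_n^2-\Omega_{n'}^2=2\sin\frac{\pi q_+}N\cdot2\sin\frac{\pi q_-}N,\qquad q_\pm=\frac{n_1\pm n_1'}2,$$

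and the integers $q_\pm$ are not multiples of $N$. Each factor divides $N$, because $\prod_{q=1}^{N-1}2\sin(\pi q/N)=N$. Thus $2$ would divide $N^2$, which is impossible. ∎

We use the classical averaging theorem [16] in the following form. Let $\Lambda$ be a skew-symmetric matrix and $\mathcal F$ a smooth vector field. The time-$T$ map of $x'=L^{-1/2}\Lambda x+\mathcal F(x)$, followed by $e^{-TL^{-1/2}\Lambda}$, converges as $L\to0$ to the time-$T$ map of the time average of $e^{-t\Lambda}\mathcal F(e^{t\Lambda}x)$. The convergence holds with derivatives, on compact sets where the averaged solutions exist.

**Step 3. The averaged rotating wave.** Consider the subspace spanned by uniform $u$, uniform $v$, and the modes $(1,0)$ and $(0,1)$, with complex amplitudes $z_1,z_2$ as in Eq. 9.

The fast motion on this subspace has the single frequency $s_1$. By Lemma 3(i), it forces no other wave mode on average. The averages of $k(V)J$ and of the nonuniform part of $u-v$ also vanish. The subspace is therefore invariant for the averaged system.

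Let $\langle\cdot\rangle$ denote the mean over a fast phase $\phi$ and over $x\in\{\pi i/N:0\le i<N\}$. If $2|z_1|^2=S$, the horizontal junctions have

$$V=\sqrt{2S}\,s_1\sin x\cos\phi,\qquad J=\sqrt{2S}\sin x\sin\phi .$$

Projection on the mode $(1,0)$ gives

$$z_1'=\frac{f_p}{2\varepsilon}z_1-\frac3{8\varepsilon}C_1-\frac12K(2|z_1|^2)z_1,$$

where

$$K(S)=A\left\langle4\sin^2x\,\sin^2\phi\;e^{S\xi/B}\right\rangle,\qquad\xi=2s_1^2\sin^2x\cos^2\phi .$$

On $z_2=-iz_1$, the averaged system consists of Eq. 14 together with

$$S'=S\left[(F_p+\tfrac98S)/\varepsilon-K(S)\right].\tag{16}$$

Perturbations off $z_2=-iz_1$ obey Eq. 12 with $g=3/(8\varepsilon)$ and $G=K'(S)$. Both coefficients are real and positive, so these perturbations decay.

The maximum of $\xi$ is $\xi_*=2\sin^2(\pi/N)$, attained on the two central lines of junctions at $\sin\phi=0$. Equation 6 says that $A=e^{-S_0\xi_*/B}$. Laplace's method gives $B\ln K(S)\to\xi_*(S-S_0)$ as $B\to0$.

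Let $\mathbb E$ be the expectation with weight proportional to the integrand of $K$. This weight concentrates at $\xi=\xi_*$. Use $K$ as a coordinate in place of $S$. Equation 16 becomes

$$BK'=KS\,\mathbb E[\xi]\left[(F_p+\tfrac98S)/\varepsilon-K\right],$$

where the prime now denotes the time derivative.

On compact intervals of $K>0$, we have $S\to S_0$ and $\mathbb E[\xi]\to\xi_*$, together with all derivatives in $K$. Indeed, $(B\,d/dS)^j\ln K$ is the $j$-th cumulant of $\xi$, which tends to zero for $j\ge2$.

Near the Hopf point, $F_p+\frac98S_0>0$. So $K=(F_p+\frac98S_0)/\varepsilon$ is a normally attracting slow manifold, and the slow flow on it is Eq. 14 with $S=S_0$. By Fenichel's theorem [17], the hyperbolic attractors of this slow flow persist for small $B$.

Lemma 2 now gives an attracting equilibrium for $S_0>S_H$ and an attracting cycle for $S_0<S_H$. On them, $K$ stays in a compact subset of $(0,\infty)$ that is independent of $B$.

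**Step 4. All other modes.** Linearize the averaged system in the directions transverse to the invariant subspace. The nonuniform part of $v$ decays autonomously at rate one.

The linearized horizontal junction term is $-k(V)\tilde J-k'(V)J\tilde V$. Its coefficients depend only on $x$ and $\phi$. They are invariant under $x\mapsto\pi-x$ and contain only even harmonics of $\phi$. So they couple only modes with equal $n_2$ and with $n_1$ of equal parity, at frequencies in $2s_1\mathbb Z$. The vertical junctions behave in the same way.

By Lemma 3, averaging leaves only the diagonal entries among the wave modes. It also decouples the loop currents from the waves. The loop currents decay, since the time average of $k$ is positive on every junction.

The time average of $k'(V)J$ is zero. The mode $n$ is therefore damped by the junctions at the rate

$$\frac{s_{n_1}^2K_{n_1}+s_{n_2}^2K_{n_2}}{2\Omega_n^2},\qquad K_j=\left\langle2\sin^2(jx)\,k(V)\right\rangle .$$

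For $1\le j<N$,

$$\frac{K_j}K=\mathbb E\left[\frac{\sin^2jx}{2\sin^2x\,\sin^2\phi}\right]\to\infty\qquad(B\to0),$$

where for a lower bound it suffices to keep the central junctions. There $\sin^2\phi$ concentrates at zero. Also $\sin jx\ne0$ at $x=\pi(N\pm1)/(2N)$, because $N$ is odd.

The linearized cell term is bounded independently of $B$. Hence all nonprincipal wave modes decay when $B$ is small. The linearization is block triangular with decaying diagonal blocks.

**Step 5. Conclusion.** The averaged system thus has an exponentially attracting circle for $S_0>S_H$ and an exponentially attracting two-torus for $S_0<S_H$. Use as angles the phase of $z_1$ and, on the cycle, a uniformly advancing phase. The fast flow translates the first angle and acts isometrically on the transverse coordinates.

By the averaging theorem, Lemma 1 applies to the time-$T$ map for large $T$ and small $L$. This gives the attractors and Eq. 7. The symmetry argument of Section 3.3 shows that the periodic wave is rigid.

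With $X=\cos x$ and $Y=\cos y$, the tip equations give

$$X+iY=-\frac{p(t)}{\sqrt{2S_0}}\,e^{i\phi}+o(1).$$

The tip is unique and interior, because $|p|<0.16$ and $\sqrt{2S_0}>0.34$. For $S_0<S_H$, its path is modulated with the period of the cycle. ∎

## 4 Conclusions

The junction constants alone can suppress or produce meandering in the Generalized Cable Model. What was a numerical observation at one cell parameter set [5] is here a theorem for two families of cells. It includes the existence and nonlinear stability of both waves, and their tip paths.

The boundary is given by Eq. 5 in the continuum, and asymptotically by $B\ln(1/A)=2S_H\sin^2(\pi/N)$ in the network. The mechanism is the same in both models. The inductance sustains the rotation and the gating fixes its amplitude. A rotation of sufficient amplitude damps the uniform oscillation of the tissue. Weaker junctional conductance lowers the amplitude and releases this oscillation, which then moves the tip. This direction agrees with the experiments on uncoupling discussed in [5].

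The results have definite limits.

- Theorem 1 concerns small waves in weakly oscillatory cells.
- Theorem 2 concerns excitable cells but needs small inductance, and its modulation is slow compared with the rotation.
- The waves have one tip and span half a wavelength. They are not Archimedean spirals with many turns.
- The smallness thresholds are not quantified, and they depend on the distance to the boundary.
- The particular values $(a,b,\varepsilon)=(0.7,0.05,0.02)$ simulated in [5] are not covered. A proof for those values on a large domain remains open.
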